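\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,mathrsfs,stmaryrd}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Flat}{\mathbb{F}_K}
\newcommand{\Mass}{\mathbb{M}}
\newcommand{\MM}{\mathbb{M}^\alpha}
\newcommand{\En}{\mathbb{E}^\alpha}
\newcommand{\TP}{\mathbf{TP}}
\newcommand{\OTP}{\mathbf{OTP}}
\newcommand{\Haus}{\mathscr{H}}
\newcommand{\Leb}{\mathscr{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\trace}{\mathbin{\llcorner}}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\title[A short proof of generic uniqueness]{A short proof of generic uniqueness for optimal transportation networks}
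\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caldini, Marchese and Steinbr\"uchel showed that a Baire-generic boundary admits exactly one optimal branched transport path. We give a short proof, for every dimension and every exponent, which uses neither the general stability theorem for optimal paths nor any analysis of branch points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a compact convex set $K\subset\R^d$ and an exponent $\alpha\in(0,1)$. By a \emph{boundary} we mean a finite signed measure $b$ on $K$ with $b(K)=0$. We write $\Mass(b)$ for its total variation and $\TP(b)$ for the set of normal $1$-currents $T$, supported in $K$, with $\partial T=b$. If $T=(E,\tau,\theta)$ is rectifiable, with carrying set $E$, orientation $\tau$ and multiplicity $\theta\geq0$, its \emph{$\alpha$-mass} is
\[
\MM(T):=\int_E\theta^\alpha\,d\Haus^1 .
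\]
Otherwise $\MM(T):=+\infty$. The \emph{energy} of $b$ and the set of its \emph{optimal transport paths} are
\[
\En(b):=\inf_{T\in\TP(b)}\MM(T),\qquad
\OTP(b):=\{T\in\TP(b):\MM(T)=\En(b)\}.
\]

Symmetric examples show that $\OTP(b)$ may have several elements, even when $b$ has finitely many atoms. To express that this is exceptional, fix $C>0$ and consider the set
\begin{equation}\label{e:AC}
A_C:=\{b \text{ boundary}:\ \Mass(b)\leq C,\ \En(b)\leq C\},
\end{equation}
with the distance given by the flat norm $\Flat$. It is a compact metric space, see Section~\ref{s:prel}. The purpose of this note is to give a short proof of the following result of Caldini, Marchese and Steinbr\"uchel \cite[Theorem~1.1]{CMS}.

\begin{theorem}\label{t:main}
There is a residual subset of $A_C$ on which $\OTP(b)$ has exactly one element.
\end{theorem}

In \cite{CMS} the second condition in \eqref{e:AC} is written as $\MM(T)\leq C$ for all $T\in\OTP(b)$. This defines the same set, because $\OTP(b)$ is never empty.

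\subsection{Previous results on uniqueness and stability}
The discrete problem goes back to Gilbert \cite{Gilbert}. The formulation above is due to Xia \cite{Xia}, and a Lagrangian one to Maddalena, Morel and Solimini \cite{MSM}; the standard reference is \cite{BCM}. The exponent $1-1/d$ is critical. Above it the energy is continuous \cite{Xia}, while at or below it some boundaries have infinite energy \cite{DS}. That limits of minimizers are minimizers for every $\alpha$ is a much harder theorem of Colombo, De Rosa and Marchese \cite{CDM21}.

The only proof of Theorem~\ref{t:main} known to us is that of \cite{CMS}, also presented in \cite{Caldini}. It first extends the theorem of \cite{CDM21}, by going through its proof, and uses it to reduce the claim to the density of boundaries with a unique minimizer. It then shows that an integral boundary has finitely many minimizers, and perturbs the boundary near points that distinguish one of them. The new minimizer is identified by examining twenty-seven local configurations, with their degenerate cases.

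Generic uniqueness is also known for the Plateau problem \cite{Morgan,CMMS} and for planar Steiner trees \cite{BCRT}. Those results rest on unique continuation from the boundary, whose analogue for branched transport is listed as an open question in \cite{Cherkashin}.

\subsection{Strategy of the proof}
We never construct a boundary with a unique minimizer. For the Baire argument it is enough to find a dense set of boundaries at which $\En|_{A_C}$ is continuous and $\OTP$ has \emph{small diameter}, see Lemma~\ref{l:baire}. At such boundaries stability follows at once from lower semicontinuity.

Finite atomic points of continuity are easy to find, see Lemma~\ref{l:G}. Above the critical exponent every point is a point of continuity. Otherwise, an arbitrarily small change of the boundary raises its energy to exactly $C$, and a lower semicontinuous function is continuous wherever it attains its maximum.

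It remains to make the diameter small, see Proposition~\ref{p:select}. Given a finite atomic boundary and a minimizer $T$, we spread $N$ new atoms of tiny mass $\eps$ along $T$. Supplying them through $T$ costs $O(N\eps)$. An edge that is needed only because of the new atoms costs at least $\eps^\alpha$ per unit length. In any minimizer of the new problem such edges therefore have total length $O(N\eps^{1-\alpha})$, and the remaining edges must pass close to all the new atoms. In the limit they cover $T$. Since minimizers contain no loops, the limit is $T$.

\begin{remark}
Several ideas come from \cite{CMS}: sorting boundaries by the diameter of $\OTP$ (which there follows Morgan \cite{Morgan}), marking a minimizer by small atoms, and using local semicontinuity and the absence of loops to identify a limit. Compare \cite[Lemmas 2.2, 3.6 and 4.2]{CMS}. What is new here is the use of approximate uniqueness at points of continuity, and the estimate of Lemma~\ref{l:thin}. No result of \cite{CMS} or \cite{CDM21} is used. Lemmas~\ref{l:atomic} and~\ref{l:critical} are known, and we prove them to keep the note self-contained.
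\end{remark}

\begin{remark}
The longer argument of \cite{CMS} also determines the minimizer for their perturbed boundaries exactly \cite[Proposition 4.1]{CMS}. We do not recover this intermediate statement, which Theorem~\ref{t:main} does not need.
\end{remark}

\section{Preliminaries}\label{s:prel}

The theorem is trivial if $K$ is a point. Otherwise we replace $\R^d$ by the affine hull of $K$, and so assume that $K$ has nonempty interior. Our terminology on currents is that of \cite{Federer}. We write $\cur{\gamma}$ for the multiplicity-one current of an oriented arc or loop $\gamma$, where a \emph{loop} is a simple closed curve. Convergence and diameters of sets of currents refer to the flat norm
\[
\Flat(T):=\inf\{\Mass(T-\partial S)+\Mass(S):\supp S\subset K\}.
\]
A measure is \emph{finite atomic} if its support is finite. Finite atomic boundaries have finite energy. Directly from the definitions, for $t\neq0$,
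\begin{equation}\label{e:basic}
\En(b+c)\leq\En(b)+\En(c),\quad \En(tb)=|t|^\alpha\En(b),\quad \OTP(tb)=t\,\OTP(b).
\end{equation}

Apart from elementary measure theory and slicing, we use three standard facts.

\begin{itemize}
\item[(F1)] \emph{Compactness} \cite[4.2.17]{Federer}. For every $k$ and $\Lambda$, the normal $k$-currents $T$ in $K$ with $\Mass(T)+\Mass(\partial T)\leq\Lambda$ form an $\Flat$-compact set. On this set flat and weak$^*$ convergence agree.

\item[(F2)] \emph{Lower semicontinuity} \cite[\S2]{CDMS}. If $T_n\to T$ are normal $1$-currents in $K$ and $\sup_n\MM(T_n)<\infty$, then $T$ is rectifiable and
\[
\MM(T\trace U)\leq\liminf_n\MM(T_n\trace U)\qquad\text{for every open }U\subset\R^d .
\]

\item[(F3)] \emph{Existence and Smirnov's decomposition} \cite{Xia,PS,Smirnov}, see \cite[\S3]{CDM18}. If $\En(b)<\infty$, then $\OTP(b)\neq\emptyset$. For each $T=(E,\tau,\theta)\in\OTP(b)$ there is a positive measure $\pi$ on oriented simple arcs of finite length, with total mass $\Mass(b)/2$, such that
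\[
T=\int\cur{\gamma}\,d\pi(\gamma),\qquad \Mass(T)=\int\Haus^1(\gamma)\,d\pi(\gamma),
\]
and $\theta(x)=\pi(\{\gamma:x\in\gamma\})$ for $\Haus^1$-a.e.\ $x\in E$. The initial and final points of the arcs are distributed as the negative and positive parts of $b$.
\end{itemize}

The references for (F3) work in $\R^d$ or in a ball. This makes no difference, as the projection onto $K$ does not increase $\MM$. The formula for $\Mass(T)$ excludes cancellations: $\pi$-almost every arc lies in $K$ and, up to an $\Haus^1$-null set, is contained in $E$ and oriented by $\tau$.

\begin{lemma}\label{l:compact}
Let $b_n\to b$ be boundaries with bounded masses and energies, and let $T_n\in\OTP(b_n)$. Then $\En(b)\leq\liminf_n\En(b_n)$, and $(T_n)$ has a convergent subsequence. If $\En(b_n)\to\En(b)$, then every subsequential limit of $(T_n)$ lies in $\OTP(b)$.
\end{lemma}

\begin{proof}
By (F3) the multiplicity of $T_n$ is at most $\Mass(b_n)$, so $\Mass(T_n)\leq\Mass(b_n)^{1-\alpha}\En(b_n)$. By (F1), every subsequence has a further subsequence converging to some $T\in\TP(b)$. Along it, (F2) gives $\En(b)\leq\MM(T)\leq\liminf\En(b_n)$. All the assertions follow.
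\end{proof}

Together with (F1), this shows that $A_C$ is compact. For $\delta>0$ we set
\[
D_\delta:=\{b\in A_C:\ \En|_{A_C}\text{ is continuous at }b,\ \ \diam\OTP(b)<\delta\}.
\]

\begin{lemma}\label{l:baire}
If $D_\delta$ is dense in $A_C$ for every $\delta>0$, then Theorem~\ref{t:main} holds.
\end{lemma}

\begin{proof}
Let $U_\delta$ be the interior, in $A_C$, of $\{b\in A_C:\diam\OTP(b)\leq\delta\}$. If $b\in D_\delta\setminus U_\delta$, there are $b_n\to b$ in $A_C$ and $T_n,T_n'\in\OTP(b_n)$ with $\Flat(T_n-T_n')>\delta$. Since $\En(b_n)\to\En(b)$, Lemma~\ref{l:compact} yields $T,T'\in\OTP(b)$ with $\Flat(T-T')\geq\delta$, a contradiction. Hence $D_\delta\subset U_\delta$, and the open set $U_\delta$ is dense. On $\bigcap_{j\geq1}U_{1/j}$ the set $\OTP(b)$ is nonempty and has diameter zero.
\end{proof}

\section{Density of almost unique minimizers: preliminary reductions}

\subsection{Reduction to finite atomic boundaries and forests}
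A \emph{forest} is a finite union of segments that contains no loop. Part (i) of the next lemma follows from \cite{MW}. Part (ii) is a consequence of the single path and no-loop properties of \cite[Chapter 7]{BCM}. Our proof is a variant of the usual concavity argument, and gives both at once.

\begin{lemma}\label{l:atomic}
Let $\En(b)<\infty$ and $T\in\OTP(b)$.
\begin{itemize}
\item[(i)] There are finite atomic boundaries $b_n\to b$ such that $\Mass(b_n)\leq\Mass(b)$ and $\En(b_n)\leq\En(b)$.
\item[(ii)] If $b$ is finite atomic, then $T$ is polyhedral and $\supp T$ is a forest.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $b\neq0$. Let $T=(E,\tau,\theta)$ and $\pi$ be as in (F3), and take a finite Borel partition of $K$. Group the arcs according to the cells containing their initial and final points. This writes $\pi$ as a finite sum of measures $\pi_i$ with masses $a_i>0$. Pick independent random arcs $\gamma_i$ with laws $\pi_i/a_i$, and set
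\[
T':=\sum_i a_i\cur{\gamma_i}.
\]
Almost surely $T'=(E,\tau,\theta')$ with $\theta'=\sum_i a_i\mathbf 1_{\gamma_i}$, and the mean of $\theta'(x)$ is $\theta(x)$ for a.e.\ $x\in E$. By Jensen's inequality and Fubini's theorem, the mean of $\MM(T')$ is at most $\MM(T)$. By strict concavity, equality holds only if $T'=T$ almost surely.

(i) Use cells of diameter at most $1/n$, choose an outcome with $\MM(T')\leq\MM(T)$, and put $b_n:=\partial T'$. Then $\En(b_n)\leq\En(b)$ and $\Mass(b_n)\leq2\sum_i a_i=\Mass(b)$. Since $b_n$ is obtained from $b$ by moving mass within cells, $\Flat(b_n-b)\leq\Mass(b)/n$.

(ii) Use cells containing at most one atom of $b$ each. Almost surely $\partial T'=b$, so $\MM(T')\geq\MM(T)$. We are thus in the equality case, and $T=\sum_i a_i\cur{\gamma_i}$ for some outcome. In particular $\supp T=\bigcup_i\gamma_i$, and $\theta\geq a:=\min_i a_i$ a.e.\ on this set. If it contained a loop $\sigma$, one of the competitors $T\pm a\cur{\sigma}$ would be cheaper than $T$, because $(\theta+a)^\alpha+(\theta-a)^\alpha<2\theta^\alpha$.

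As there are no loops, each $\gamma_i\cap\gamma_j$ is empty, a point or an arc. Cutting at the endpoints of these sets turns $\supp T$ into a finite graph, with $\theta$ constant on each edge. Each edge is straight, since otherwise replacing it by its chord would lower $\MM$.
\end{proof}

\subsection{Reduction to points of continuity of the energy}
We recall the classical dichotomy at the critical exponent \cite{Xia,DS}. A short proof is given in Appendix~\ref{s:app}.

\begin{lemma}\label{l:critical}
\leavevmode
\begin{itemize}
\item[(i)] If $\alpha>1-1/d$ and $c_n\to0$ are boundaries with bounded masses, then $\En(c_n)\to0$.
\item[(ii)] If $\alpha\leq1-1/d$, then $\En$ is unbounded on the finite atomic boundaries of mass at most $1$.
\end{itemize}
\end{lemma}

Let $G$ be the set of finite atomic boundaries $b$ such that $\Mass(b)<C$ and
\[
\En(b)\leq C\quad\text{if }\alpha>1-1/d,\qquad\qquad \En(b)=C\quad\text{if }\alpha\leq1-1/d .
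\]

\begin{lemma}\label{l:G}
The set $G$ is dense in $A_C$, and $\En|_{A_C}$ is continuous at each of its points.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:atomic}(i) and multiply by a factor slightly less than $1$. This shows that the finite atomic boundaries $b$ with $\Mass(b)<C$ and $\En(b)<C$ are dense in $A_C$. If $\alpha>1-1/d$, they belong to $G$, and continuity follows from Lemma~\ref{l:critical}(i) and $|\En(b')-\En(b)|\leq\En(b'-b)$.

Let $\alpha\leq1-1/d$. On $A_C$ the energy is lower semicontinuous and at most $C$, so it is continuous wherever it equals $C$. For density, take $b$ as above and $0<\eta<C-\Mass(b)$. Lemma~\ref{l:critical}(ii) and scaling give a finite atomic boundary $c$ with $\Mass(c)\leq\eta$ and $\En(c)>2C$. By \eqref{e:basic}, the function $t\mapsto\En(b+tc)$ is continuous. It is less than $C$ at $t=0$, and at least $\En(c)-\En(b)>C$ at $t=1$. Hence $b+tc\in G$ for some $t\in(0,1)$, and $\Flat(tc)\leq\eta$.
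\end{proof}

\section{Density of almost unique minimizers: perturbation argument}

This section is devoted to the following statement.

\begin{proposition}\label{p:select}
Let $b\neq0$ be a finite atomic boundary and let $T\in\OTP(b)$. There are finite atomic boundaries $b_n$ such that $\Mass(b_n-b)\to0$, $\En(b_n)\to\En(b)$, and $S_n\to T$ for every choice of $S_n\in\OTP(b_n)$. In particular $\diam\OTP(b_n)\to0$.
\end{proposition}

We use the familiar fact that a flow on a forest is determined by its boundary. Regard a forest $\Gamma$ as a graph with oriented edges, subdivided so that all atoms under consideration are vertices. For an edge $e$, remove its relative interior from $\Gamma$, and let $V_e$ be the component of the remaining set that contains the final point of $e$.

\begin{lemma}\label{l:forest}
A finite atomic measure $c$ on a forest $\Gamma$ bounds a polyhedral current in $\Gamma$ if and only if $c(V)=0$ for every component $V$ of $\Gamma$. This current is then unique, and equals $\sum_e c(V_e)\cur{e}$.
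\end{lemma}

\begin{proof}
Such a current has the form $\sum_e\theta_e\cur{e}$. Its boundary gives mass $0$ to each component and mass $\theta_e$ to $V_e$. For existence, fix a root in each component, join it to every vertex $v$ of that component by a path with weight $c(\{v\})$, and add up these paths.
\end{proof}

\subsection{Construction of the perturbed boundaries}
Fix $b$ and $T$ as in the proposition. Since $b$ has finitely many atoms,
\[
m:=\min\{|b(V)|:\ V\subset K,\ b(V)\neq0\}
\]
is positive. By Lemma~\ref{l:atomic}, $\supp T$ is a forest. By Lemma~\ref{l:forest}, each of its components meets $\supp b$.

Choose a finite set $P_n\subset\supp T\setminus\supp b$ such that every point of $\supp T$ is within distance $1/n$ of $P_n$, and let $N_n:=\#P_n$. For $p\in P_n$, choose $x_p\in\supp b$ in the same component of $\supp T$ as $p$. Define
\[
b_n:=b+\eps_n\sum_{p\in P_n}(\delta_p-\delta_{x_p}),
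\]
where $\eps_n>0$ is so small that
\begin{equation}\label{e:eps}
\kappa_n:=\frac{N_n\eps_n}{m}\leq\frac12\qquad\text{and}\qquad N_n\eps_n^{1-\alpha}\to0 .
\end{equation}
Then $\kappa_n\to0$ and $\Mass(b_n-b)\leq2m\kappa_n\to0$.

For any $V\subset K$, the difference $b_n(V)-b(V)$ is an integer multiple of $\eps_n$, of modulus at most $\kappa_nm$. Therefore
\begin{align}
b(V)\neq0&\quad\Longrightarrow\quad(1-\kappa_n)|b(V)|\leq|b_n(V)|\leq(1+\kappa_n)|b(V)|,\label{e:thick}\\
b(V)=0\neq b_n(V)&\quad\Longrightarrow\quad|b_n(V)|\geq\eps_n.\label{e:thin}
\end{align}
In particular $\supp b_n=\supp b\cup P_n$.

\subsection{The length of the thin edges}
Take any $S_n\in\OTP(b_n)$. By Lemmas~\ref{l:atomic} and~\ref{l:forest}, $\Gamma_n:=\supp S_n$ is a forest containing $\supp b_n$, and
\[
S_n=\sum_e b_n(V_e)\cur{e},
\]
where $e$ runs over the edges of $\Gamma_n$ and no coefficient vanishes. Call $e$ \emph{thin} if $b(V_e)=0$, and let $L_n$ be the total length of the thin edges. By \eqref{e:thin} and \eqref{e:thick}, the multiplicity of $S_n$ is at least $\eps_n$ on the thin edges, and at least $m/2$ on the others.

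\begin{lemma}\label{l:thin}
We have $\En(b_n)\to\En(b)$ and $L_n\to0$.
\end{lemma}

\begin{proof}
We first solve the new problem on the old forest. Write $T=\sum_f b(V_f)\cur{f}$, where $f$ runs over the edges of $\supp T$ and no coefficient vanishes. By the choice of the points $x_p$, the measure $b_n$ gives mass zero to each component of $\supp T$. Hence $\sum_f b_n(V_f)\cur{f}\in\TP(b_n)$, and \eqref{e:thick} yields
\begin{equation}\label{e:upper}
\En(b_n)\leq(1+\kappa_n)^\alpha\MM(T)\leq(1+\kappa_n)\En(b).
\end{equation}

Next we solve the old problem on the new forest. Each component $V$ of $\Gamma_n$ has $b_n(V)=0$, and hence $b(V)=0$ by \eqref{e:thick}. Thus $X_n:=\sum_e b(V_e)\cur{e}$ belongs to $\TP(b)$. It vanishes on the thin edges, and on the others we apply \eqref{e:thick}. This gives
\begin{equation}\label{e:lower}
\En(b_n)=\MM(S_n)\geq(1-\kappa_n)^\alpha\MM(X_n)+\eps_n^\alpha L_n\geq(1-\kappa_n)\En(b)+\eps_n^\alpha L_n .
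\end{equation}

Comparing \eqref{e:upper} and \eqref{e:lower}, we find $|\En(b_n)-\En(b)|\leq\kappa_n\En(b)\to0$ and, by \eqref{e:eps},
\[
L_n\leq\frac{2\kappa_n\En(b)}{\eps_n^\alpha}=\frac{2\,\En(b)}{m}\,N_n\eps_n^{1-\alpha}\to0.\qedhere
\]
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Proposition~\ref{p:select}]
By Lemmas~\ref{l:thin} and~\ref{l:compact}, every subsequence of $(S_n)$ has a further subsequence, which we do not relabel, converging to some $S\in\OTP(b)$. We have to show that $S=T$. Since $\supp S$ is a forest, by Lemma~\ref{l:forest} it suffices to prove that $\supp T\subset\supp S$.

Suppose that $q\in\supp T\setminus\supp S$, and choose a closed ball $B:=\overline{B_{2r}(q)}$ disjoint from $\supp S$. Then $B$ is also disjoint from $\supp b$. By (F2),
\[
\liminf_n\MM\big(S_n\trace(\R^d\setminus B)\big)\geq\MM(S)=\lim_n\MM(S_n),
\]
so that $\MM(S_n\trace B)\to0$.

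For large $n$ there is a point $p\in P_n\cap B_r(q)$. The component $V$ of $\Gamma_n$ containing $p$ meets $\supp b$, since otherwise we would have $0=b_n(V)=\eps_n\,\#(P_n\cap V)>0$. Thus $V$ joins $p$ to the complement of $B$, and $\Haus^1(\Gamma_n\cap B)\geq r$. Discarding the thin edges, we obtain
\[
\MM(S_n\trace B)\geq(m/2)^\alpha(r-L_n)\longrightarrow(m/2)^\alpha r>0,
\]
a contradiction.
\end{proof}

\section{Proof of Theorem \ref{t:main}}

Fix $\delta>0$. By Lemmas~\ref{l:baire} and~\ref{l:G}, it suffices to show that every $b\in G$ lies in the closure of $D_\delta$. If $b=0$, then $\OTP(b)=\{0\}$ and $b\in D_\delta$. Otherwise $\En(b)>0$. Take $b_n$ from Proposition~\ref{p:select} and set
\[
t_n:=\big(\En(b)/\En(b_n)\big)^{1/\alpha},
\]
so that $t_n\to1$. The boundaries $t_nb_n$ are finite atomic, have the same energy as $b$, and converge to $b$ in mass. Since $\Mass(b)<C$, they belong to $G$ for large $n$, and are then points of continuity of $\En|_{A_C}$. Moreover
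\[
\diam\OTP(t_nb_n)=t_n\diam\OTP(b_n)\to0 .
\]
Hence $t_nb_n\in D_\delta$ for large $n$, and the theorem is proved.\qed

\appendix
\section{The critical exponent}\label{s:app}

We prove Lemma~\ref{l:critical}. Part (i) is Xia's dyadic construction \cite{Xia}. Part (ii) expresses the non-irrigability of Lebesgue measure, due to Devillanova and Solimini \cite{DS}.

Let $Q_0\supset K$ be a half-open cube, and let $\mathcal Q_j$ be the family of its dyadic subcubes of generation $j$ that meet $K$. Fix a point $z_Q\in Q\cap K$ in each of them. For a boundary $c$, put $c^j:=\sum_{Q\in\mathcal Q_j}c(Q)\delta_{z_Q}$. Then $c^0=0$, $\Mass(c^j)\leq\Mass(c)$ and $c^j\to c$.

\begin{proof}[Proof of (i)]
Joining each $z_Q$ to the point of the parent cube, with weight $c(Q)$, gives
\[
\En(c^j-c^{j-1})\leq2^{1-j}\diam(Q_0)\sum_{Q\in\mathcal Q_j}|c(Q)|^\alpha .
\]
By H\"older's inequality the last sum is at most $2^{jd(1-\alpha)}\Mass(c)^\alpha$. Since $d(1-\alpha)<1$, these bounds are summable in $j$, and Lemma~\ref{l:compact} yields
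\begin{equation}\label{e:dyadic}
\En(c)\leq2\diam(Q_0)\sum_{j\geq1}2^{-j}\sum_{Q\in\mathcal Q_j}|c(Q)|^\alpha .
\end{equation}
Now let $c_n\to0$ with bounded masses. Arguing along subsequences, we may assume that the total variation measures $|c_n|$ converge weakly$^*$ to a measure $\lambda$. Choose $Q_0$ so that the faces of all its dyadic subcubes are $\lambda$-null; almost every small translate of a large cube will do. Then $c_n(Q)\to0$ for every such subcube $Q$. Dominated convergence in \eqref{e:dyadic} gives $\En(c_n)\to0$.
\end{proof}

\begin{proof}[Proof of (ii)]
Suppose the claim is false. By scaling and by Lemma~\ref{l:compact} applied to $c^j\to c$, every boundary $c$ then has finite energy. Take $c:=\Leb^d\trace K-\Leb^d(K)\delta_z$ with $z\in K$, and $(E,\tau,\theta)\in\OTP(c)$. Let $x\neq z$ be an interior point of $K$, and let $\omega_d$ be the volume of the unit ball. Slicing by spheres gives, for almost every small $\rho$,
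\[
(\omega_d\rho^d)^\alpha=c(B_\rho(x))^\alpha\leq\Big(\sum_{y\in E\cap\partial B_\rho(x)}\theta(y)\Big)^\alpha\leq\sum_{y\in E\cap\partial B_\rho(x)}\theta(y)^\alpha .
\]
Integrate in $\rho$ and use the coarea inequality. Since $1+d\alpha\leq d$, for all small $r$ we get
\[
\int_{E\cap B_r(x)}\theta^\alpha\,d\Haus^1\geq\frac{\omega_d^\alpha}{1+d\alpha}\,r^{1+d\alpha}\geq\frac{\omega_d^\alpha}{1+d\alpha}\,r^d .
\]
But the assumption on $\alpha$ forces $d\geq2$, so the finite measure $\theta^\alpha\Haus^1\trace E$ is singular with respect to $\Leb^d$. Its density with respect to $\Leb^d$ therefore vanishes at $\Leb^d$-almost every $x$, a contradiction.
\end{proof}

\end{document}
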